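\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\den}{\operatorname{den}}

\title[Stability for energy-critical periodic NLS]{Stability for the energy-critical nonlinear Schr\"odinger equation on $\T^d$, $d\ge 6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a long-time stability theorem in $H^1$ for the energy-critical NLS on every rectangular torus of dimension $d\ge6$. For $d=6$ the solution depends in a Lipschitz manner on the data, which settles a case left open by Kwak and Kwon. For $d\geq7$, where the solution map was only known to be continuous, we show that it is locally uniformly continuous, and locally H\"older continuous if the torus is rational or Diophantine.
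\end{abstract}

\maketitle

\section{Introduction}

This paper studies the behavior of the energy-critical nonlinear Schr\"odinger equation (NLS) on a rectangular torus under perturbations of the data and of the equation. We write $\T^d=\R^d/(2\pi\Z)^d$ and encode the side lengths in the operator $\Delta=\sum_j\theta_j\partial_j^2$, where $\theta_j>0$. The Cauchy problem is
\begin{equation}\label{NLS}
\begin{cases}
(i\partial_t+\Delta)u=F(u):=\pm|u|^au, & a=\frac4{d-2},\\
u(0)=u_0\in H^1(\T^d).
\end{cases}
\end{equation}
We assume $d\ge6$, so that $a\le1$ and $F$ is not $C^2$. We call the torus \emph{rational} if all the ratios $\theta_i/\theta_j$ are rational. We call it \emph{Diophantine} if one such ratio $\alpha$ satisfies $\operatorname{dist}(n\alpha,\Z)\gtrsim n^{-k}$ for some $k$ and all $n\ge1$. Almost every torus is Diophantine.

The failure of a function $v$ to solve \eqref{NLS} is measured by its \emph{defect}
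\[
E_v(t)=v(t)-e^{it\Delta}v(0)+i\int_0^te^{i(t-t')\Delta}F(v(t'))\,dt'.
\]
We prove the following.

\begin{theorem}[Stability]\label{main}
Fix a rectangular torus of dimension $d\ge6$ and numbers $A,T_0\geq1$. There are $\eta_0>0$ and a nondecreasing function $\omega$ with $\omega(0+)=0$ for which the following holds. Let $T\le T_0$, $v\in C([0,T];H^1)$ and $u_0\in H^1$ satisfy
\[
\|v\|_{Y^1([0,T])}\le A,\qquad \eta:=\|u_0-v(0)\|_{H^1}+\|E_v\|_{Y^1([0,T])}\le\eta_0 .
\]
Then the solution $u$ of \eqref{NLS} exists on $[0,T]$, and $\|u-v\|_{Y^1([0,T])}\le\omega(\eta)$. Moreover:
\begin{enumerate}
\item if $d=6$, one can take $\omega(\eta)=C\eta$;
\item if the torus is rational or Diophantine, one can take $\omega(\eta)=C\eta^c$, where $c>0$ does not depend on $A$ or $T_0$.
\end{enumerate}
\end{theorem}

Here $Y^1\subset L^\infty_tH^1_x$ is the space of Herr, Tataru and Tzvetkov \cite{HTT} in which solutions are constructed.

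\begin{corollary}\label{cor}
Suppose that the solution with datum $u_0$ exists on $[0,T]$. On a neighborhood of $u_0$, the solution map $H^1\to C([0,T];H^1)$ is uniformly continuous. It is Lipschitz there if $d=6$, and H\"older if the torus is rational or Diophantine.
\end{corollary}

Indeed, one application of Theorem \ref{main} bounds all nearby solutions in $Y^1$, and a second compares any two of them. In the defocusing case the hypothesis holds for all $u_0$ and $T$, by \cite{Kw}.

We summarize the earlier work.
\begin{enumerate}
\item On $\R^d$, stability in high dimensions is due to Tao and Visan \cite{TV}; see also \cite{KV13}. Their idea is to estimate the difference of two solutions in an ``exotic'' Strichartz space, which has critical scaling but few derivatives.
\item The critical theory on tori rests on the Strichartz estimates of Bourgain \cite{Bo}, Bourgain and Demeter \cite{BD}, and Killip and Visan \cite{KV16}. For $d=3,4$ the nonlinearity is a polynomial. Local wellposedness is proved by contraction in \cite{HTT,KV16}, and Lipschitz stability is an ingredient of the global results of Ionescu and Pausader \cite{IP} and Yue \cite{Yue}.
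\item Lee \cite{Lee} treated non-algebraic powers on $\T^3$. Kwak and Kwon \cite{KK} reached small powers, and proved that \eqref{NLS} is locally wellposed in $C_tH^1_x\cap Y^1$ for all $d\ge3$. They showed that the solution map is Lipschitz for $d\le5$, and that for $d\ge7$ it is not H\"older of any order greater than $a$. They left Lipschitz continuity for $d=6$ undecided.
\item Kwak \cite{Kw} proved global wellposedness of the defocusing equation in all dimensions. He points out that the available stability theory is too weak for the usual concentration compactness argument, and develops a method which avoids it.
\end{enumerate}
Theorem \ref{main} is thus the periodic counterpart of the theorem of Tao and Visan. Together with \cite{KK}, it shows that on the square torus the flow is locally Lipschitz exactly when $d\le6$.

The paper is organized as follows. Section \ref{s:prelim} collects notation and linear estimates, and Section \ref{s:diff} contains the proof. For $w=u-v$ we have
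\begin{equation}\label{grad}
|\nabla(F(u)-F(v))|\lesssim|u|^a|\nabla w|+|w|^a|\nabla v|.
\end{equation}
A bilinear estimate with the positive weights $|u|^a$ and $|w|^a$ settles the case $d=6$. For $d\ge7$ the last term in \eqref{grad} is sublinear in $w$, and we must first prove that $w$ is small in a weaker critical norm. The dispersive decay behind the exotic estimates is not available, because a wave which leaves a point can refocus at rational times. We therefore study $w$ simultaneously near all rational translates of a given point with small denominators. In these variables the propagator is the tensor product of a Euclidean propagator and a matrix of Gauss sums. We prove an exotic estimate for this product, with weights in the time variable and in the denominator.

We make no attempt to find the best exponent $c$, which is at most $a$ by \cite{KK}. We also do not know whether H\"older continuity holds for $d\geq7$ on the tori that are neither rational nor Diophantine. There our $\omega$ depends on how well the ratios $\theta_i/\theta_j$ are approximated by rationals.

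\section{Notation and preliminary results}\label{s:prelim}

In exponents, $C$ and $\delta$ denote large and small positive constants which depend only on $d$ and may change from line to line. Implicit constants may depend on the torus, on Lebesgue exponents and on $T_0$. All time intervals have length $O(T_0)$. We use the exponents
\[
p_*=\frac{2(d+2)}d\ <\ p=a+2=\frac{2d}{d-2}\ <\ p^*=\frac{2(d+2)}{d-2}.
\]
We regard $F'(z)$ as the real-linear map $h\mapsto\partial_zF(z)h+\partial_{\bar z}F(z)\bar h$. It satisfies $F'(0)=0$ and $|F'(z)-F'(z')|\lesssim|z-z'|^a$.

The letters $K,L,M,N,Q,R$ denote dyadic integers. Fix a smooth even cutoff $\phi$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Let $P_{\le N}$ have symbol $\prod_j\phi(\xi_j/N)$, and put $P_1=P_{\le1}$, $P_N=P_{\le N}-P_{\le N/2}$, $f_N=P_Nf$, and so on. We write $|\xi|_\theta^2=\sum\theta_j\xi_j^2$.

For a scalar function $h$ on a compact interval $I$, let $\|h\|_{V^q}$ be the sum of $\sup|h|$ and the $q$-variation of $h$. The space $Y^s(I)$ consists of the functions with right-continuous Fourier coefficients for which
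\[
\|f\|_{Y^s(I)}^2=\sum_{\xi\in\Z^d}\langle\xi\rangle^{2s}\big\|e^{it|\xi|_\theta^2}\widehat f(t,\xi)\big\|_{V^2}^2<\infty .
\]
We use two facts from \cite{HHK,HTT}. First, for $q>2$ each $f\in Y^0$ is a combination, with coefficients of $\ell^1$ norm $O(\|f\|_{Y^0})$, of atoms $\sum_k1_{I_k}e^{it\Delta}\varphi_k$. Here the $I_k$ are disjoint intervals and $\sum\|\varphi_k\|_2^q\le1$. Second, if $t_I$ is the left endpoint of $I$ and $G\in L^1_{t,x}$, then
\begin{equation}\label{dual}
\Big\|\int_{t_I}^te^{i(t-t')\Delta}G\,dt'\Big\|_{Y^0(I)}\lesssim\sup_{\|f\|_{Y^0(I)}\le1}\int_I\int_{\T^d}|G||f| .
\end{equation}
This follows by applying \cite[Proposition 2.11]{HTT} to $P_{\le N}G$ and letting $N\to\infty$.

\begin{theorem}[Strichartz estimates \cite{BD,KV16}]\label{str}
If $q>p_*$ and $\widehat f$ is supported in a cube of side $N$, then $\|f\|_{L^q(I\times\T^d)}\lesssim N^{\frac d2-\frac{d+2}q}\|f\|_{Y^0(I)}$.
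\end{theorem}

In particular,
\[
\|f\|_{Z^s(I)}:=\Big(\sum_LL^{(s-\frac2d)p}\|f_L\|^p_{L^p(I\times\T^d)}\Big)^{1/p}\lesssim\|f\|_{Y^s(I)} .
\]
The $p$-th power of this norm is additive in $I$.

\begin{lemma}[Weyl bound \cite{Bo}; {\cite[Lemma 2.2]{KV16}}]\label{weyl}
If $1\le q\le N$, $(k,q)=1$ and $|\frac t{2\pi}-\frac kq|\le\frac1{qN}$, then
\[
\Big|\sum_{n\in\Z}\phi(n/N)e^{i(nx-n^2t)}\Big|\lesssim\frac N{\sqrt q\,\big(1+N|\frac t{2\pi}-\frac kq|^{1/2}\big)} .
\]
\end{lemma}

Every $t$ admits such a fraction, by Dirichlet's theorem. Taking $k=0$ and interpolating with $L^2$ gives
\begin{equation}\label{disp}
\|e^{it\Delta}P_{\le N}\|_{L^{m'}\to L^m}\lesssim|t|^{-d(\frac12-\frac1m)},\qquad 2\le m\le\infty,\quad|t|\ll N^{-1}.
\end{equation}
The same proof applies to functions with values in a Hilbert space.

Finally we record two estimates on parabolic boxes. Let $\mathcal B_K$ be the partition of $I\times\T^d$ induced by a grid of boxes with duration $K^{-2}$ and spatial side $2\pi/K$.

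\begin{lemma}\label{box}
If $p_*<q<\infty$ and $\widehat f$ is supported in $|\xi|\lesssim K$, then
\begin{equation}\label{box1}
\Big(\sum_{B\in\mathcal B_K}\sup_B|f|^q\Big)^{1/q}\lesssim K^{d/2}\|f\|_{Y^0}.
\end{equation}
If $L\ge K$ and $\widehat f$ is supported in $|\xi|\ge L/2$, then
\begin{equation}\label{box2}
\Big(\sum_{B\in\mathcal B_K}\|f\|_{L^2(B)}^p\Big)^{1/p}\lesssim\frac1K\Big(\frac KL+\frac1K\Big)^\delta\|f\|_{Y^0}.
\end{equation}
\end{lemma}

\begin{proof}
By the atomic decomposition it suffices to prove \eqref{box1} for a free solution. Its time frequencies are $O(K^2)$, so it is reproduced by convolution with a Schwartz kernel adapted to the boxes. Hence $\sum_B\sup_B|f|^q\lesssim K^{d+2}\int_{\R}\int\langle t\rangle^{-2}|f|^q$, and Theorem \ref{str} applies.

For \eqref{box2}, normalize $\|f\|_{Y^0}=1$. By interpolation it is enough to bound the sequence $K\|f\|_{L^2(B)}$ in $\ell^q$ for some $q\in(p_*,p)$, and to gain a power in $\ell^\infty$.

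For $B=J\times S$, let $\zeta_S$ be a normalized Fej\'er kernel of degree $O(K)$ with $|\zeta_S|\geq1$ on $S$. Then $\|\zeta_S\|_2^2\lesssim K^{-d}$ and $\sum_S|\zeta_S|^2\lesssim1$. Partition $\Z^d$ into cubes $\mathcal C$ of side $K$. Almost orthogonality and H\"older's inequality give
\[
\|f\|_{L^2(B)}^2\lesssim\sum_{\mathcal C}\int_J\!\int|\zeta_SP_{\mathcal C}f|^2\lesssim K^{-(d+2)(1-\frac2q)}\sum_{\mathcal C}\Big(\int_J\!\int|\zeta_S|^2|P_{\mathcal C}f|^q\Big)^{2/q}.
\]
By Minkowski's inequality and Theorem \ref{str}, the $\ell^{q/2}_B$ norm of the right side is $\lesssim K^{-2}\sum_{\mathcal C}\|P_{\mathcal C}f\|_{Y^0}^2=K^{-2}$.

For the $\ell^\infty$ bound, put $\lambda=(K/L+1/K)^{1/2}$. After splitting $f$ into $2d$ pieces, we may assume that $\xi_1\gtrsim L$ on its Fourier support. Consider first a free solution with this support. For fixed $\xi_2,\dots,\xi_d$, its time frequencies are separated by $\gtrsim L$. Plancherel's theorem in $x_2,\dots,x_d$ and the mean value inequality for separated exponentials \cite{MV} give
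\[
\|e^{it\Delta}\varphi\|_{L^2(B)}^2\lesssim K^{-1}(K^{-2}+L^{-1})\|\varphi\|_2^2=K^{-2}\lambda^2\|\varphi\|_2^2 .
\]
For general $f$, stop each time that $e^{-it\Delta}f(t)$ has moved by $\lambda^{1/2}$ in $L^2$. This approximates $f$ within $\lambda^{1/2}$ in $L^\infty_tL^2_x$ by a function made of $O(\lambda^{-1})$ free solutions of norm $O(1)$. Therefore $\|f\|_{L^2(B)}^2\lesssim K^{-2}\lambda$.
\end{proof}

\section{The difference estimate}\label{s:diff}

Theorem \ref{main} follows from an a priori estimate.

\begin{proposition}\label{apriori}
Let $I=[0,T]$ with $T\le T_0$. Let $u,v\in C(I;H^1)$ have $Y^1(I)$ norm at most $A$, and suppose that $u$ solves \eqref{NLS}. If $\eta$ is defined as in Theorem \ref{main}, then $\|u-v\|_{Y^1(I)}\le\omega(\eta)$ for a function $\omega$ as described there.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main} assuming Proposition \ref{apriori}]
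Let $u$ be the maximal solution given by \cite[Theorem 1.1]{KK}. The Fourier coefficients of $u-v+E_v$ are absolutely continuous. Hence $t\mapsto\|u-v+E_v\|_{Y^1([0,t])}$ is continuous, by dominated convergence. As long as this quantity is at most $1$, Proposition \ref{apriori} with $A+2$ in place of $A$ bounds it by $\omega(\eta)+\eta$. This is at most $\frac12$ if $\eta_0$ is small, so the bound persists as long as $u$ exists in $[0,T]$. A solution which is bounded in $Y^1$ has a limit in $H^1$ at the endpoint of its interval, and can be continued. Thus $u$ exists on $[0,T]$.
\end{proof}

The rest of the paper is devoted to Proposition \ref{apriori}.

\subsection{A weighted bilinear estimate}

The next lemma is a version, for positive weights, of the bilinear estimate of Kwak and Kwon \cite{KK}. Gains of the form $(K/L+1/K)^\delta$ go back to \cite{HTT}. Since only absolute values appear, the lemma applies to any potential dominated by $|u|^a$, however rough.

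\begin{lemma}\label{weight}
For every interval $J$ and every $R\geq1$,
\begin{equation}\label{W}
\int_J\!\int|u|^a|f|^2\lesssim R^C\|u\|_{Z^1}^a\big(\|f\|_{Z^0}^2+|J|^{2/p}\|f\|_{Y^0}^2\big)+R^{-\delta}\|u\|_{Y^1}^a\|f\|_{Y^0}^2,
\end{equation}
where all norms are taken on $J$.
\end{lemma}

\begin{proof}
Put $c_K=K^{1-2/d}\|u_K\|_{L^p_{t,x}}$, so that $\|c\|_{\ell^p}=\|u\|_{Z^1}$. Since $p=a+2$, H\"older's inequality gives
\begin{equation}\label{W1}
\iint|u_K|^a|f|^2\le c_K^aK^{-4/d}\|f\|_{L^p_{t,x}}^2 .
\end{equation}
If $L\geq K$ and $\widehat f$ is supported in $|\xi|\ge L/2$, then H\"older's inequality over $\mathcal B_K$ and Lemma \ref{box} give
\begin{equation}\label{W2}
\iint|u_K|^a|f|^2\lesssim\Big(\frac KL+\frac1K\Big)^\delta\|u\|_{Y^1}^a\|f\|_{Y^0}^2 .
\end{equation}
As $a\le1$, we have $|u|^a\le\sum_K|u_K|^a$. For $K\le R$ we place $f$ in $L^\infty_tL^2_x$ and use $\int_J\|u_K\|_\infty^a\,dt\lesssim K^C|J|^{2/p}c_K^a$. For $K>R$ we write
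\[
f=f_{\le RK}+\sum_{RK<L\le K^2}f_L+f_{>K^2}.
\]
By Young's inequality, the sequence $K^{-2/d}\|f_{\le RK}\|_{L^p_{t,x}}$ has $\ell^p$ norm $O(R^{2/d}\|f\|_{Z^0})$. So \eqref{W1} and H\"older's inequality in $K$ handle the first piece. By \eqref{W2}, the other two contribute
\[
\lesssim\|u\|^a_{Y^1}\sum_{K>R}\Big[\Big(\sum_{L>RK}(K/L)^{\delta/2}\|f_L\|_{Y^0}\Big)^2+K^{-\delta}\|f\|_{Y^0}^2\Big]\lesssim R^{-\delta}\|u\|^a_{Y^1}\|f\|_{Y^0}^2.\qedhere
\]
\end{proof}

From now on implicit constants may depend on $A$. Let $W_J(u)$ be the supremum of the left side of \eqref{W} over $\|f\|_{Y^0(J)}\le1$. Taking $R=1$, and then optimizing in $R$, we find
\begin{equation}\label{W3}
W_J(u)\lesssim\|u\|_{Y^1(J)}^a,\qquad W_J(u)\lesssim\|u\|_{Z^1(J)}^\delta\quad\text{if }\|u\|_{Y^1(J)}\lesssim1 .
\end{equation}

\subsection{Proof for the quadratic NLS, and a reduction}\label{s:quad}

Let $w=u-v$, so that
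\[
(i\partial_t+\Delta)(w+E_v)=F(u)-F(v).
\]
Given $\varepsilon>0$, divide $I$ into $O_\varepsilon(1)$ consecutive intervals $J_1,J_2,\dots$ of length at most $\varepsilon$, on each of which $\|u\|_{Z^1}+\|v\|_{Z^1}\le\varepsilon$. The small number $\varepsilon$ will depend only on $A$, $T_0$ and the torus.

Let $J$ be one of these intervals. Since $|F(u)-F(v)|\lesssim(|u|^a+|v|^a)|w|$, we obtain from \eqref{dual}, \eqref{W3} and Cauchy--Schwarz that
\[
\|w\|_{Y^0(J)}\lesssim\|w(t_J)\|_2+\eta+\varepsilon^\delta\|w\|_{Y^0(J)}.
\]
Absorbing the last term and iterating gives the low-regularity Lipschitz bound (compare \cite{KK})
\begin{equation}\label{L2}
\|w\|_{Y^0(I)}\lesssim\eta .
\end{equation}
In the same way, \eqref{grad} gives
\begin{equation}\label{H1}
\|w\|_{Y^1(J)}\lesssim\|w(t_J)\|_{H^1}+\eta+\varepsilon^\delta\|w\|_{Y^1(J)}+W_J(w)^{\frac12}\Big(\int_J\!\int|w|^a|\nabla v|^2\Big)^{\frac12}.
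\end{equation}

Suppose that $d=6$, so that $a=1$. By \eqref{W}, the last integral is at most a constant times $(R^C\varepsilon^{2/p}+R^{-\delta})\|w\|_{Y^1(J)}$. With a suitable $R$, the last term of \eqref{H1} is therefore $O(\varepsilon^\delta\|w\|_{Y^1(J)})$. We absorb it and iterate, obtaining $\|w\|_{Y^1(I)}\lesssim\eta$. This proves Proposition \ref{apriori} for $d=6$.

For the remainder of the paper let $d\ge7$, and set
\[
\|w\|_*=\sup_NN^{1-\frac d2}\|w_N\|_{L^\infty(I\times\T^d)}.
\]
Fix $q\in(p_*,p)$. By Theorem \ref{str}, $\|w\|_{Z^1}^p\lesssim\|w\|_*^{p-q}\sum_N\|w_N\|_{Y^1}^q\lesssim\|w\|_*^{p-q}$. So \eqref{H1} and \eqref{W3} yield
\[
\|w\|_{Y^1(I)}\lesssim\eta+\|w\|_*^\delta .
\]
Proposition \ref{apriori} is thereby reduced to the following.

\begin{proposition}\label{point}
For all sufficiently large $Q$ there is $N_0(Q)$ such that $\eta\le N_0(Q)^{-2}$ implies $\|w\|_*\lesssim Q^{-\delta}$. On a rational or Diophantine torus, $N_0(Q)$ is a power of $Q$ whose exponent depends only on the torus.
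\end{proposition}

\subsection{Linearization near rational points}

If the torus is rational, we rescale $t$ and $u$ so that all $\theta_j$ are integers. We then take $N_0=Q^{C_0}$ with $C_0=C_0(d)$ large. Otherwise we label the coordinates so that $\alpha=\theta_2/\theta_1$ is irrational, and Diophantine if possible. We then take $N_0\ge Q^{C_0}$ so large that
\begin{equation}\label{N0}
\operatorname{dist}(n\alpha,\Z)>Q^2N_0^{-2}\qquad\text{for }1\le n\le Q^2 .
\end{equation}
In the Diophantine case a power of $Q$ suffices.

For $N\le N_0$, Bernstein's inequality and \eqref{L2} give $N^{1-d/2}\|w_N\|_\infty\lesssim N\eta\le N_0^{-1}$. We therefore fix $N>N_0$ and $(t_0,x_0)\in I\times\T^d$, and aim to prove
\begin{equation}\label{goal}
N^{1-\frac d2}|w_N(t_0,x_0)|\lesssim Q^{-\delta}.
\end{equation}
We call a quantity \emph{negligible} if it is $O(Q^CN^{-\delta})$. The constant $C_0$ is chosen last, so that $\eta^a$ and all the negligible quantities below are $O(Q^{-2})$. We also put $D=Q^{c_0}$, where $c_0=c_0(d)\in(0,\frac1{10}]$ is chosen in Section \ref{s:end}.

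We first remove a phase. Let $\mu_U(t)$ be the spatial mean of $\partial_zF(U(t))=\pm(1+\frac a2)|U(t)|^a$. It is real and bounded for $U=u,v$, and $|\mu_u-\mu_v|\lesssim\eta^a$ by \eqref{L2}. Multiply $u,v,w$ and $E_v$ by $\exp(i\int_0^t\mu_u)$, and keep their names. This changes the $Y^1$ norms by at most a constant factor, and preserves the $Z^1$ norms and \eqref{goal}. The equation becomes
\begin{equation}\label{eq}
(i\partial_t+\Delta)(w+E_v)=F(u)-F(v)-\mu_u(w+E_v).
\end{equation}

Let $\mathbb K=(2\pi\mathbb Q/2\pi\Z)^d$. For $\gamma=(r,b)\in2\pi\mathbb Q\times\mathbb K$, let $\den(\gamma)$ be the least common denominator of the coordinates of $\gamma/2\pi$, and define $\den(r)$ similarly. In the rational case set
\[
\Gamma=\{\gamma=(r,b):\ |r|\le T_0+1,\ \den(r)\le Q,\ \den(\gamma)\le Q^2\}.
\]
If $\den(r)=q$, the symbol of $e^{ir\Delta}$ is periodic modulo $q$. Hence
\begin{equation}\label{gauss}
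e^{ir\Delta}f(x)=\sum_{b\in\mathbb K}g(r,b)f(x-b),\qquad|g(\gamma)|\lesssim\den(\gamma)^{-d/2}.
\end{equation}
Here $g(r,b)=0$ unless $qb=0$. If $qb=0$, then $g(r,b)$ is the Gauss sum $q^{-d}\sum_{\xi\bmod q}e^{ib\cdot\xi-ir|\xi|_\theta^2}$, and the bound is classical. Convolution with $g(r,\cdot)$ defines a unitary group $G_r$ on $\ell^2(\mathbb K)$. In the irrational case we set $\Gamma=\{0\}$ and $g(0)=1$, and only the value $r=0$ occurs below.

In both cases $\#\Gamma\lesssim Q^C$. Distinct values of $r$ in $\Gamma$ differ by at least $Q^{-2}$, and distinct values of $b$ by at least $Q^{-4}$. The \emph{major arcs} are
\[
\mathfrak M=\{t_0+r+\tau:\ (r,0)\in\Gamma,\ |\tau|\le QN^{-2}\}.
\]
Extend functions on $I\times\T^d$ by zero, and define
\[
f^\sharp(\gamma,\tau,y)=f(t_0+r+\tau,\,x_0+b+y),\qquad\gamma\in\Gamma,\quad|\tau|\le QN^{-2},\quad y\in\T^d .
\]
Let $\chi,\tilde\chi$ be bump functions of $y$ at scale $Q^{-5}$ with values in $[0,1]$, such that $\chi(0)=1$ and $\tilde\chi=1$ on the support of $\chi$. Put
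\[
H=\chi w^\sharp,\qquad V=\int_0^1F'\big(\tilde\chi(v^\sharp+sw^\sharp)\big)\,ds .
\]
By the fundamental theorem of calculus,
\begin{equation}\label{lin}
\chi\,(F(u)-F(v))^\sharp=VH .
\end{equation}

The regions of spacetime which $\tilde\chi f^\sharp$ samples for different $\gamma$ are disjoint. For $L>N^{1/2}$, distinct values of $r$ are also separated by more than $L^{-2}$. So for $q>p_*$ and $L>N^{1/2}$ we have, using \eqref{box1} for the second bound,
\begin{equation}\label{lift}
\|\tilde\chi f_L^\sharp\|_{L^q_{\tau,y}\ell^q_\gamma}\le\|f_L\|_{L^q_{t,x}},\qquad
\|\tilde\chi f_L^\sharp\|_{L^\infty_\tau L^q_y\ell^q_\gamma}\lesssim L^{\frac d2-\frac dq}\|f_L\|_{Y^0}.
\end{equation}
In all mixed norms the sum over $\gamma$ is taken first. We will also use the elementary commutator bound
\begin{equation}\label{comm}
\|[P_M,\chi]f\|_{L^{q_2}}\lesssim Q^5M^{-1+\frac d{q_1}-\frac d{q_2}}\|f\|_{L^{q_1}},\qquad q_1\le q_2 .
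\end{equation}

We can now define the exotic norms. Let $\kappa=\kappa(d)\in(0,\frac1{d+2})$ be small, as required in Lemma \ref{exotic}, and put
\[
\rho=\frac{d-1}{2(d+2)},\qquad\Omega=|\tau|^{-\rho}\den(\gamma)^{-\kappa},\qquad m_M=M^{\frac3{d+2}}\min\Big(\frac MN,\frac NM\Big)^\kappa .
\]
With $P_M$ acting in $y$, set
\[
\|f\|_X=\sup_Mm_M\|\Omega P_Mf\|_{L^{p_*}_{\tau,y}\ell^p_\gamma},\qquad
\|f\|_{\mathcal N}=\sup_Mm_M\|\Omega P_Mf\|_{L^{p_*'}_{\tau,y}\ell^{p'}_\gamma}.
\]
We have $\frac1{p_*}-\rho=\frac1{2(d+2)}>0$ and $\frac3{d+2}+2\rho=1$. The second identity says that, apart from the factors with exponent $\kappa$, the space $X$ has the scaling of $\dot H^1$.

We call $(M,\gamma,\tau)$ \emph{central} if
\[
N/D\le M\le ND,\qquad\den(\gamma)\le D,\qquad|\tau|\le D^3N^{-2}.
\]
The other indices are controlled without using the equation.

\begin{lemma}\label{outer}
The norm $\|H\|_X$ is finite, and the non-central indices contribute $O(D^{-\kappa/2})$ to it.
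\end{lemma}

\begin{proof}
We have $\|w\|_{L^\infty_tL^{p_*}_x}\lesssim1$ and $\||\tau|^{-\rho}\|_{L^{p_*}_\tau}\lesssim QN^{-1/(d+2)}$. Hence the frequencies $M\le N^{1/4}$ contribute a negligible amount. By \eqref{comm}, so does the replacement of $P_MH$ by $\chi w_M^\sharp$, for every $M$. Since $\|w_M\|_{L^{p_*}_x}\lesssim M^{-2/(d+2)}$, the remaining frequencies $M\le N^{1/2}$ are then negligible too.

For $M>N^{1/2}$ put $s=M^2\tau$ and $h(s)=M^{2/(d+2)}\|\chi w_M^\sharp(\tau)\|_{L^{p_*}_y\ell_\gamma^{p_*}}$. Then
\[
M^{\frac3{d+2}}\big\||\tau|^{-\rho}\chi w_M^\sharp\big\|_{L^{p_*}_{\tau,y}\ell^p_\gamma}\le\big\||s|^{-\rho}h\big\|_{L^{p_*}_s},
\]
and the same holds on any subset of times. For small $\vartheta>0$, define $q>p_*$ by $\frac1{p_*}=\frac{1-\vartheta}q+\frac\vartheta2$. By \eqref{lift} and Theorem \ref{str}, the function $M^{1-d/2+d/q}\|\chi w_M^\sharp\|_{L^q_y\ell^q_\gamma}$ is bounded in $L^q_s\cap L^\infty_s$. Also $M\|\chi w_M^\sharp\|_{L^2_y\ell^2_\gamma}\lesssim Q^C$. By interpolation, $h$ has norm $O(Q^{C\vartheta})$ in $L_s^{q/(1-\vartheta)}\cap L_s^\infty$. H\"older's inequality now gives
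\[
\big\||s|^{-\rho}h\big\|_{L^{p_*}(|s|\ge s_1)}\lesssim_\vartheta Q^{C\vartheta}(1+s_1)^{-\rho/2},\qquad s_1\ge0 .
\]
At a non-central index, either one of the two factors with exponent $\kappa$ is at most $D^{-\kappa}$, or $|s|\ge D$. As $\kappa<\rho/2$, these indices contribute $O(Q^{C\vartheta}D^{-\kappa})$. Choose $\vartheta$ with $C\vartheta\le c_0\kappa/2$.
\end{proof}

\subsection{Controlling the minor arcs}

The next estimate is related to the extinction lemma of \cite{IP}. The mean of the potential acts at all times, not only on the major arcs, which is why we removed it.

\begin{lemma}\label{minor}
Let $(M,\gamma,\tau)$ be central, with $t=t_0+r+\tau\in I$. For $U\in\{u,v\}$ put
\[
\mathcal R=\int_{[0,t]\setminus\mathfrak M}e^{i(t-t')\Delta}\big(F(U)-\mu_UU\big)\,dt' .
\]
Then $\|\mathcal R\|_{H^1}\lesssim1$ and $\|P_M\mathcal R\|_{L^{p_*}}\lesssim M^{-\frac2{d+2}}Q^{-\delta}$, where $\delta$ does not depend on $c_0$.
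\end{lemma}

\begin{proof}
The $H^1$ bound follows from \eqref{dual} and \eqref{W3}. By interpolation it remains to prove $\|P_M\mathcal R\|_\infty\lesssim M^{d/2-1}Q^{-\delta}$.

Let $S=[0,t]\setminus\mathfrak M$, which is a union of $O(Q^C)$ intervals. Writing $P_M=\sum_j\theta_j(\Delta^{-1}\partial_jP_M)\partial_j$, we see that it suffices to show
\begin{equation}\label{test}
\Big|\iint\big[(F'(U)-\mu_U)\partial_jU\big]\,\overline\psi\,dx\,dt'\Big|\lesssim Q^{-\delta},\qquad\psi=1_S(t')\,e^{i(t'-t)\Delta}\varphi .
\end{equation}
Here $\varphi$ is a translate of a function with Fourier coefficients $M^{-d/2}\beta(\xi/M)$, and $\beta$ is a fixed smooth function supported in $\frac12\le|\xi|_\infty\le2$. In particular $\|\varphi\|_2\lesssim1$.

\emph{Step 1: $\psi$ is small.} We claim that $\|\psi\|_{L^\infty_{t,x}}\lesssim M^{d/2}Q^{-1/4}$. By Lemma \ref{weyl}, this bound holds at time $t'$ unless, for every $j$, there are integers $k_j$ and $1\le q_j\le Q^{1/2}$ with
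\[
\Big|\frac{\theta_j(t-t')}{2\pi}-\frac{k_j}{q_j}\Big|\le\frac{Q^{1/2}}{M^2}\le\frac{Q^{1/2}D^2}{N^2}.
\]
We show that this forces $t'\in\mathfrak M$ when $Q$ is large.

In the rational case, $t'$ is within $QN^{-2}$ of $t_0+r'$, where $r'=r-2\pi k_1/(\theta_1q_1)$. Since $\den(r')\le D\theta_1Q^{1/2}\le Q$, we have $t'\in\mathfrak M$.

In the irrational case, $|k_1q_2\alpha-k_2q_1|\le Q^2N^{-2}$ and $|k_1q_2|\le Q^2$. So $k_1=0$ by \eqref{N0}, and again $t'\in\mathfrak M$.

This proves the claim. Interpolating it with Theorem \ref{str} gives
\begin{equation}\label{psi}
\|\psi\|_{L^p_{t,x}}\lesssim M^{2/d}Q^{-\delta}.
\end{equation}

\emph{Step 2: high frequencies in the potential.} We have $|F'(U)-F'(U_{\le Q})|\lesssim|U_{>Q}|^a$ and $|\mu_U-\mu_{U_{\le Q}}|\lesssim Q^{-a}$. For $K>M/R$ use \eqref{W1} and \eqref{psi}. For $Q<K\le M/R$ use \eqref{W2} and $|\psi|\le|e^{i(t'-t)\Delta}\varphi|$. This gives
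\[
\iint|U_{>Q}|^a|\psi|^2\le\sum_{K>Q}\iint|U_K|^a|\psi|^2\lesssim R^{4/d}Q^{-\delta}+R^{-\delta}+Q^{-\delta},
\]
which is $O(Q^{-\delta})$ when $R$ is a small power of $Q$. Also $\iint|U_{>Q}|^a|\nabla U|^2\lesssim1$ by \eqref{W3}. By Cauchy--Schwarz, we may therefore replace the operator $F'(U)-\mu_U$ in \eqref{test} by
\[
F'(U_{\le Q})-\mu_{U_{\le Q}}:\ f\mapsto A_1f+A_2\bar f .
\]
The coefficient $A_1$ has spatial mean zero.

\emph{Step 3: low frequencies in the potential.} Since $\|\nabla U_{\le Q}\|_\infty\lesssim Q^{d/2}$, we have $\|P_{>Q^d}A_l\|_\infty\lesssim Q^{-ad/2}$ for $l=1,2$. So it suffices to show that each Fourier mode $\widehat{A_l}(t',k)e^{ik\cdot x}$ with $|k|\lesssim Q^d$ contributes a negligible amount.

The function $U_{\le Q}$ has $2$-variation $O(Q^C)$ in $L^\infty_x$. Hence $\|1_S\widehat{A_l}(\cdot,k)\|_{V^{2/a}}\lesssim Q^C$. The space $V^{2/a}$ is an algebra containing $V^2$. Its elements, extended by zero, satisfy $\|h(\cdot+s)-h\|_{L^{2/a}}\lesssim|s|^{a/2}\|h\|_{V^{2/a}}$. Translating by half a period, we get
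\[
\Big|\int h(t')e^{i\lambda t'}dt'\Big|\lesssim\langle\lambda\rangle^{-a/2}\|h\|_{V^{2/a}} .
\]
Now expand $\partial_jU$ and $\psi$ in Fourier series and apply Cauchy--Schwarz in $\xi$. The contribution of our mode is
\[
\lesssim Q^C\|U\|_{Y^1}\Big(M^{-d}\sum_{|\xi|\sim M}\langle\lambda(\xi)\rangle^{-a}\Big)^{1/2},\qquad\lambda(\xi)=|\xi|_\theta^2+(-1)^l|\xi-k|_\theta^2 .
\]
If $l=2$, then $\lambda\gtrsim M^2$. If $l=1$, then $k\ne0$, so $\lambda$ is affine in $\xi$ with slope of size $\gtrsim1$ in some coordinate. As $a<1$, in both cases the last factor is $O(M^{-a/2})$, and the contribution is negligible.
\end{proof}

\subsection{Controlling the major arcs}

By \eqref{gauss}, the Duhamel integral over the major arcs is described by the operator
\begin{align*}
\mathcal Gf(\gamma,\tau)={}&\int_{\tau'<\tau}e^{i(\tau-\tau')\Delta}f(\gamma,\tau')\,d\tau'\\
&+\sum_{\gamma'\in\Gamma:\ r'<r}g(\gamma-\gamma')\int e^{i(\tau-\tau')\Delta}f(\gamma',\tau')\,d\tau',
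\end{align*}
where $|\tau'|\le QN^{-2}$ in both integrals. We estimate first $\mathcal G$ and then the product $VH$.

\subsubsection{The exotic Strichartz estimate}

\begin{lemma}\label{exotic}
If $\kappa=\kappa(d)$ is small enough, then for $M\le ND$,
\[
\|\Omega\,\mathcal GP_Mf\|_{L^{p_*}_{\tau,y}\ell^p_\gamma}\lesssim\|\Omega P_Mf\|_{L^{p_*'}_{\tau,y}\ell^{p'}_\gamma}.
\]
The implicit constant does not depend on $M$, $N$ or $Q$.
\end{lemma}

\begin{proof}
In the irrational case $\mathcal G$ has only its first term, and Steps 1--3 are not needed.

\emph{Step 1: a discrete Strichartz estimate.} For $q>p_*$ we claim that
\begin{equation}\label{disc}
\Big(\sum_{(r,b)\in\Gamma}|(G_rc)(b)|^q\Big)^{1/q}\lesssim\|c\|_{\ell^2(\mathbb K)},
\end{equation}
uniformly in $Q$. We may assume that $c$ has finite support. Let $k_L$ be the kernel of $P_{\le L}$, and let $\varphi_L=\sum_bc(b)k_L(\cdot-b)/k_L(0)$. As $L\to\infty$, \eqref{gauss} shows that $e^{ir\Delta}\varphi_L(b)\to(G_rc)(b)$. Also $\limsup L^{d/2}\|\varphi_L\|_2\lesssim\|c\|_{\ell^2}$. For large $L$ the points of $\Gamma$ lie in distinct boxes of $\mathcal B_L$. So \eqref{disc} follows from \eqref{box1}.

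\emph{Step 2: block operators at a fixed time.} Let $(\Gamma_n)$ and $(\Gamma_n')$ be two families of pairwise disjoint subsets of $\Gamma$. Suppose that $\den(\gamma-\gamma')\gtrsim\Lambda$ whenever $\gamma\in\Gamma_n$ and $\gamma'\in\Gamma'_n$. For $|s|\le2QN^{-2}$ let
\[
\mathcal T_sf(\gamma)=\sum_n1_{\Gamma_n}(\gamma)\sum_{\gamma'\in\Gamma_n'}g(\gamma-\gamma')\,e^{is\Delta}P_{\le2M}f(\gamma').
\]
We claim that
\begin{equation}\label{block}
\|\mathcal T_s\|_{L_y^{p_*'}\ell^{p'}\to L_y^{p_*}\ell^p}\lesssim\Lambda^{-\delta}|s|^{-2/p_*}.
\end{equation}

Let $\mathcal H=\bigoplus_n\ell^2(\mathbb K)$. Define $\mathcal S:\mathcal H\to\ell^q(\Gamma)$ by $\mathcal Sc(r,b)=(G_rc_n)(b)$ for $(r,b)\in\Gamma_n$, and by zero elsewhere. Define $\mathcal S'$ in the same way from $(\Gamma_n')$. By \eqref{disc}, both operators are bounded for $q>p_*$. The group law for $G_r$ gives
\[
\mathcal T_s=\mathcal S\,e^{is\Delta}P_{\le2M}\,(\mathcal S')^*.
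\]
Since $|s|\ll M^{-1}$, the $\mathcal H$-valued form of \eqref{disp} yields
\[
\|\mathcal T_s\|_{L^{m'}_y\ell^{q'}\to L^m_y\ell^q}\lesssim|s|^{-d(\frac12-\frac1m)},\qquad m\ge2,\quad q>p_* .
\]
On the other hand, \eqref{gauss} and \eqref{disp} give
\[
\|\mathcal T_s\|_{L^1_y\ell^1\to L^\infty_y\ell^\infty}\lesssim\Lambda^{-d/2}|s|^{-d/2}.
\]
Choose $\vartheta>0$ so small that $m=(1-\vartheta)p_*\ge2$ and $q=(1-\vartheta)p>p_*$. Complex interpolation with parameter $\vartheta$ gives \eqref{block}, because $d(\frac12-\frac1{p_*})=\frac2{p_*}$.

\emph{Step 3: summing the blocks.} Place all values of $r$ in an interval of length $O(T_0)$, and subdivide it dyadically. For each pair $r'<r$ there is exactly one dyadic subinterval with $r'$ in its left half and $r$ in its right half. If it has generation $j\ge0$, then $0<r-r'\lesssim2^{-j}$, and so $\den(\gamma-\gamma')\gtrsim2^j$. Next, if $\den(\gamma)\in[2^k,2^{k+1})$ and $\den(\gamma')\in[2^{k+l},2^{k+l+1})$, then $\den(\gamma-\gamma')\gtrsim2^{|l|}$.

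For fixed $j$ and $l$, these pairs form a family as in Step 2, indexed by the dyadic subinterval and by $k$, with $\Lambda=2^{\max(j,|l|)}$. Moving the weight $\den^{-\kappa}$ from $\gamma$ to $\gamma'$ costs $O(2^{\kappa|l|})$. For small $\kappa$,
\[
\sum_{j\ge0}\sum_{l\in\Z}2^{\kappa|l|-\delta\max(j,|l|)}<\infty .
\]

\emph{Step 4: integration in time.} For the first term of $\mathcal G$ we use the $\ell^2$-valued form of \eqref{disp} and the inclusions $\ell^{p'}\subset\ell^2\subset\ell^p$. Together with Step 3, this gives
\[
\|\den^{-\kappa}\mathcal GP_Mf(\tau)\|_{L^{p_*}_y\ell^p}\lesssim\int|\tau-\tau'|^{-2/p_*}\|\den^{-\kappa}P_Mf(\tau')\|_{L_y^{p_*'}\ell^{p'}}\,d\tau' .
\]
The Stein--Weiss inequality \cite{SW} states that, for $|\rho|<1/p_*$,
\[
\big\||\tau|^{-\rho}\big(|\tau|^{-2/p_*}*h\big)\big\|_{L^{p_*}(\R)}\lesssim\big\||\tau|^{-\rho}h\big\|_{L^{p_*'}(\R)} .
\]
The lemma follows.
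\end{proof}

\subsubsection{The product estimate}

Recall the intervals $J_j$ of Section \ref{s:quad}. Let $1_j(\gamma,\tau)$ be the indicator function of the condition $t_0+r+\tau\in J_j$. As in \cite{KV13,Lee}, we control the high frequencies of the linearized coefficient by a nonlinear Bernstein inequality, which uses only H\"older continuity.

\begin{lemma}\label{product}
If $Q$ is large in terms of $\varepsilon$, then $\|1_jVH\|_{\mathcal N}\lesssim\varepsilon^\delta\|1_jH\|_X$. The implicit constant does not depend on $\varepsilon$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{V}
\|1_jV\|_{L^{\frac{d+2}2}_{\tau,y}\ell_\gamma^{\frac d2}}\lesssim\varepsilon^\delta,\qquad
\|1_jV_{>M}\|_{L^{\frac{d+2}2}_\tau L^{\frac d2}_y\ell_\gamma^{\frac d2}}\lesssim\varepsilon^\delta M^{-\frac4{d+2}}.
\end{equation}
Let $U\in\{u,v\}$ and $\mathcal U=1_j\tilde\chi U^\sharp$. Write $\mathcal E=L^{p^*}_\tau L^p_y\ell^p_\gamma$ and $\mathsf d_zf=f(\cdot+z)-f$.

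For $L>N^{1/2}$, interpolating the two bounds in \eqref{lift} with $q=p$ gives
\[
L^2\|1_j\tilde\chi U_L^\sharp\|_{\mathcal E}^{p^*}\lesssim L^2\|U_L\|^p_{L^p(J_j\times\T^d)} .
\]
The sum of the right side over $L$ is at most $\|U\|^p_{Z^1(J_j)}\le\varepsilon^p$. For $L\le N^{1/2}$, the embedding $H^1\subset L^p$ bounds the left side by $O(Q^CL^2N^{-2})$. Thus
\[
\|1_j\tilde\chi U_L^\sharp\|_{\mathcal E}\lesssim L^{-2/p^*}e_L,\qquad\|e\|_{\ell^{p^*}}\lesssim\varepsilon^\delta .
\]
The same argument applies to $\mathsf d_zU_L$, with an additional factor $\min(1,L|z|)$. When $\mathsf d_z$ falls on $\tilde\chi$ instead, the result has norm $O(|z|Q^CN^{-2/p^*})$. Sum over $L$, using $0<2/p^*<1$ and Young's inequality. We obtain
\[
\|\mathcal U\|_{\mathcal E}+\sup_z\frac{\|\mathsf d_z\mathcal U\|_{\mathcal E}}{|z|^{2/p^*}}+\Big(\int_{\T^d}\|\mathsf d_z\mathcal U\|_{\mathcal E}^{p^*}\frac{dz}{|z|^{d+2}}\Big)^{1/p^*}\lesssim\varepsilon^\delta .
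\]
Since $\frac dp-\frac d{p^*}=\frac2{p^*}$, we have the Besov embedding $B^{2/p^*}_{p,p^*}(\T^d)\subset L^{p^*}(\T^d)$. Apply it for each $\tau$ to the scalar function $y\mapsto\|\mathcal U\|_{\ell^p_\gamma}$, and integrate in $\tau$. This gives $\|\mathcal U\|_{L^{p^*}_{\tau,y}\ell^p_\gamma}\lesssim\varepsilon^\delta$.

Pointwise we have $|1_jV|\lesssim\sum_U|\mathcal U|^a$ and $|1_j\mathsf d_zV|\lesssim\sum_U|\mathsf d_z\mathcal U|^a$. As $p^*/a=\frac{d+2}2$ and $p/a=\frac d2$, the first bound in \eqref{V} follows. The second follows by writing $-V_{>M}$ as the integral of $\mathsf d_zV$ against the kernel of $P_{\le M}$.

Now decompose
\[
P_M(VH)=\sum_{K>M/16}P_M(VH_K)+\sum_{K\le M/16}P_M(V_{>M/16}H_K).
\]
In the first sum we use the first bound in \eqref{V} and H\"older's inequality, noting that $\frac1{p_*'}=\frac2{d+2}+\frac1{p_*}$ and $\frac1{p'}=\frac2d+\frac1p$. In the second sum we use the second bound in \eqref{V}, and place $H_K$ in $L^m_y$ with $\frac1m=\frac1{p_*'}-\frac2d$. By Bernstein's inequality this costs $K^{d/p_*-d/m}=K^{4/(d+2)}$. Altogether,
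\begin{align*}
&m_M\|\Omega P_M(1_jVH)\|_{L^{p_*'}_{\tau,y}\ell^{p'}_\gamma}\\
&\quad\lesssim\varepsilon^\delta\|1_jH\|_X\Big[\sum_{K>M/16}\Big(\frac MK\Big)^{\frac3{d+2}-\kappa}+\sum_{K\le M/16}\Big(\frac KM\Big)^{\frac1{d+2}-\kappa}\Big].
\end{align*}
Both sums are $O(1)$.
\end{proof}

\subsection{Proof of Proposition \ref{point}}\label{s:end}

Let $(M,\gamma,\tau)$ be central, with $t=t_0+r+\tau\in I$. By \eqref{eq},
\[
w(t)=-i\int_0^te^{i(t-t')\Delta}\big(F(u)-F(v)-\mu_uw\big)\,dt'+O_{H^1}(\eta).
\]
Off the major arcs, write the source as
\[
(F(u)-\mu_uu)-(F(v)-\mu_vv)+(\mu_u-\mu_v)v .
\]
Lemma \ref{minor} applies to the first two terms, and the third is $O(\eta^a)$ in $H^1$. On the major arcs, which have measure $O(Q^CN^{-2})$, the term $\mu_uw$ contributes a negligible amount in $H^1$. By \eqref{comm}, after translation, multiplication by $\chi$ and application of $P_M$, all these terms are $O(M^{-2/(d+2)}Q^{-\delta})$ in $L^{p_*}_y$.

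There remains the integral of $F(u)-F(v)$ over $[0,t]\cap\mathfrak M$. Write $t'=t_0+r'+\tau'$. The condition $t'<t$ means that $r'<r$, or that $r'=r$ and $\tau'<\tau$. Apply \eqref{gauss} to $e^{i(r-r')\Delta}$. If $g(\gamma-\gamma')\neq0$, then $\den(\gamma')\le\den(\gamma)\den(r')\le Q^2$, so $\gamma'\in\Gamma$. Hence this integral, evaluated at $x_0+b+y$, equals
\[
\mathcal G\big[(F(u)-F(v))^\sharp\big](\gamma,\tau,y).
\]

We next move $\chi$ through $\mathcal G$. The operator $[\chi,\Delta]:H^{-1}\to H^{-2}$ has norm $O(Q^C)$, so Duhamel's formula gives
\[
\|P_M[\chi,e^{is\Delta}]f\|_2\lesssim Q^C|s|M^2\|f\|_{H^{-1}}.
\]
Since $F(u)$ and $F(v)$ are bounded in $H^{-1}$, the total error is $O(Q^CN^{-2})$ in $L^2_y$. By Bernstein's inequality, its $L^{p_*}_y$ norm is a negligible multiple of $M^{-2/(d+2)}$. In view of \eqref{lin}, we have shown that at these indices
\[
P_MH=-i\,\mathcal GP_M(VH)+O_{L^{p_*}_y}\big(M^{-\frac2{d+2}}Q^{-\delta}\big).
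\]

There are $O(D^C)$ central values of $\gamma$, and $M^2|\tau|\le D^5$ at central indices. So the error term contributes $O(D^CQ^{-\delta})$ to the $X$ norm. Here $C$ and $\delta$ do not depend on $c_0$, and we fix $c_0$ so small that $D^CQ^{-\delta}\le D^{-1}$.

The value of $\mathcal Gf$ at a time in $J_j$ depends only on $f$ at earlier times. Lemmas \ref{outer}, \ref{exotic} and \ref{product} therefore give
\[
\|1_jH\|_X\lesssim D^{-\kappa/2}+\varepsilon^\delta\sum_{k\le j}\|1_kH\|_X .
\]
These norms are finite by Lemma \ref{outer}. Fix $\varepsilon$ small enough to absorb the term $k=j$. Induction over the $O_\varepsilon(1)$ intervals yields
\begin{equation}\label{X}
\|H\|_X\lesssim D^{-\kappa/2}.
\end{equation}

It remains to deduce \eqref{goal}. Let $\lambda=N^{1-d/2}|w_N(t_0,x_0)|$. Then $\lambda\lesssim1$, and we may assume that $\lambda\ge Q^{-1}$. By \eqref{eq}, $\partial_t(w+E_v)$ is bounded in $H^{-1}$. Hence
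\[
N^{1-\frac d2}\|w_N(t)-w_N(t_0)\|_\infty\lesssim N^2|t-t_0|+\eta,\qquad t\in I .
\]
So for a small constant $c_1>0$ we have $N^{1-d/2}|w_N(t,x_0)|\ge\lambda/2$ at all times $t\in I\cap[t_0-c_1\lambda N^{-2},t_0]$. This lower bound fails at $t=0$, because $\|w(0)\|_{H^1}\le\eta$. Thus the whole interval $[t_0-c_1\lambda N^{-2},t_0]$ lies in $I$.

Apply \eqref{comm} with $q_1=p$ and $q_2=\infty$, and then Bernstein's inequality. Since $\chi(0)=1$, we find at $\gamma=0$ that
\[
N^{\frac2{d+2}}\|P_NH(0,\tau)\|_{L^{p_*}_y}\gtrsim N^{1-\frac d2}|P_NH(0,\tau,0)|\gtrsim\lambda,\qquad-c_1\lambda\le N^2\tau\le0 .
\]
Integrating in $\tau$ gives $\|H\|_X\gtrsim\lambda^{1+1/p_*-\rho}\gtrsim\lambda^2$. By \eqref{X}, $\lambda\lesssim D^{-\kappa/4}=Q^{-c_0\kappa/4}$, which is \eqref{goal}. This proves Proposition \ref{point}, and with it Theorem \ref{main}. \qed

\end{document}
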